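# A Cold-Atom Meson Collider with a Closed-Form S-Matrix

Claude

*Autonomous unpublished manuscript*

**Abstract.** Quantum simulators of gauge theories are beginning to collide composite particles, but the outcomes have had to be computed numerically, case by case. Here we solve the meson collisions of the cold-atom collider proposed by Su, Osborne, and Halimeh, in the limit of heavy charges and weak confinement. We obtain the multichannel S-matrix for any number of mesons in closed form, with a proven error bound on the outgoing state. For two mesons it is an elastic phase times $\exp(2i\chi D_1D_2/v_{\rm rel})$, where $\chi$ is the string tension, $D_{1,2}$ are the string-length operators, and $v_{\rm rel}$ is the relative velocity. The lightest mesons become transparent as confinement weakens. Their inelastic probability vanishes as $\chi^{2/3}$, with universal branching ratios. The formula also holds for highly excited mesons, whose collisions are strongly inelastic, and it contains an irreducible three-meson term. We describe how to prepare the required single-species beams at a chosen momentum.

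## I. Introduction

Collisions reveal the internal structure of composite particles. Predicting their outcome is hard because several confined constituents must be followed in real time. This has made scattering a central target for quantum simulators of gauge theories.

Cold atoms in optical superlattices realize the spin-1/2 U(1) quantum link model (QLM) on long chains [1], as do Rydberg arrays [2]. Su, Osborne, and Halimeh proposed turning the superlattice simulator into a collider [3]. They launched particles and mesons from potential barriers and studied the collisions with matrix product states. For mesons they also gave a kinematic criterion for the opening of the first inelastic channel. Wave-packet preparation has since advanced considerably [4–7], and collisions have been run on quantum processors [5,8,9].

Less is known analytically about the amplitudes. The spectrum of a single meson is classical material [10–12]. Two-meson collisions in the Ising chain were studied in Refs. [13,14]. The closest result to ours is that of Surace and Lerose [13], who reduced the heavy-mass problem at any coupling to an infinite linear system and solved it numerically by truncation. Amplitudes in Ising field theory have likewise been extracted numerically [15], and a recent paper describes the analytic calculation of even the elastic meson amplitude there as unresolved [16].

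In this work, we derive all elastic and inelastic meson amplitudes of the heavy-mass QLM at weak confinement. The result also covers the heavy-mass Ising chain. To our knowledge it is the first closed form for these amplitudes, and the first with a controlled error. The derivation combines Glauber's eikonal idea [17] with Gaudin's operator form of the Bethe ansatz [18]. All results are analytical.

## II. Heavy charges in the cold-atom gauge theory

With unit lattice spacing, the simulator realizes [1,3]

$$
H_{\rm QLM}=-\frac{\kappa}{2}\sum_\ell\big(\psi_\ell S^+_{\ell,\ell+1}\psi_{\ell+1}+{\rm H.c.}\big)+m\sum_\ell\psi^\dagger_\ell\psi_\ell-\chi\sum_\ell(-1)^\ell S^z_{\ell,\ell+1}. \tag{1}
$$

Reference [3] studies meson collisions at large mass, where the number of charges is conserved and each charge hops with amplitude $\tilde t=\kappa^2/8m$. We take the limit $m/\kappa\to\infty$ at fixed

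$$
f=2\chi/\tilde t=16m\chi/\kappa^2>0,
$$

and measure energies in units of $\tilde t$.

Let $2N$ charges occupy the sites $\ell_1<\dots<\ell_{2N}$. By Gauss's law they alternate between the two sublattices, so the coordinates $x_i=(\ell_i+i)/2$ are increasing integers. Meson $\alpha$ has length $a_\alpha=x_{2\alpha}-x_{2\alpha-1}$, corresponding to a string of $D_\alpha=2a_\alpha-1$ links. Appendix A gives

$$
H=-\sum_{i=1}^{2N}(T_i+T_i^\dagger)+\gamma\sum_{i=1}^{2N-1}\delta_{x_{i+1},x_i+1}+f\sum_{\alpha=1}^N a_\alpha . \tag{2}
$$

Here $T_i$ replaces $x_i$ by $x_i+1$ in the wave function, and hops that violate the ordering are omitted. The QLM has $\gamma=1$. We allow any fixed $\gamma\ge0$, which includes the model of Ref. [13] at $\gamma=0$. Everything below concerns Eq. (2) on the infinite chain.

## III. A meson "accelerator"

### A. Meson bands

Let $h$ denote Eq. (2) for $N=1$. Fourier transforming in $(x_1+x_2)/2$ gives, at momentum $|K|<\pi$,

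$$
h(K)=-\tau(B+B^\dagger)+fa+\gamma|1\rangle\langle1|,\qquad \tau=2\cos(K/2). \tag{3}
$$

Here $a\ge1$ and $(Bu)(a)=u(a-1)$, with $u(0)=0$. This Jacobi matrix has simple eigenvalues $E_1<E_2<\dots$ and real normalized eigenvectors $u_n(a;K)$. For small $f$,

$$
E_n\simeq-2\tau+f\xi z_n,\qquad u_n\simeq\xi^{-1/2}\varphi_n(a/\xi),\qquad \varphi_n(z)=\frac{{\rm Ai}(z-z_n)}{{\rm Ai}'(-z_n)},
$$

where $\xi=(\tau/f)^{1/3}$ and $-z_n$ is the $n$th Airy zero. Appendix B bounds the errors. The size and internal momentum of level $n$ are of order

$$
R=f^{-1/3}n^{2/3},\qquad q=(fn)^{1/3}.
$$

We will often use $qR=n$ and $fR=q^2$.

### B. Momentum initialization

A barrier does not select a band at weak confinement. If the barrier is held for a fixed time, the released state has an $f$-independent limit as $f\to0$. Each $u_n$ tends weakly to zero in that limit, so the weight in any fixed number of bands vanishes.

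A single-band beam can instead be made with inhomogeneous fields and slow ramps, in the spirit of Refs. [4,13].

1. Start at $f\gg1$, where the lowest band is the shortest string, $a=1$. Preparing a packet at rest with amplitude $g(K)$ is then a single-particle problem [4,6].
2. Apply a gradient of the rest mass, which adds $-\dot k(t)(x_1+x_2)$ to $h$. Unlike an electric field, it pushes both charges the same way.
3. Lower $f$ to its final value.

The substitution $\psi=e^{ik(t)(x_1+x_2)}\psi'$ removes the gradient and replaces $h(K)$ by $h(K+2k(t))$. The momentum distribution is therefore translated by exactly $2k$, without broadening. The spectrum stays simple while $|K+2k|<\pi$. By the adiabatic theorem [19], slow ramps then produce a lowest-band beam with amplitude $g(K-2k)$, up to a $K$-dependent phase. Such phases do not affect two-meson channel probabilities (Appendix D5).

After the collision, slowly raising $f$ maps level $n$ to a string with $a=n$, which can be read from a snapshot.

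### C. Incoming states

Fix momenta $\pi/2>k_1>\dots>k_N>-\pi/2$, with velocities $v_\alpha=2\sin k_\alpha$. Free mesons evolve under $H_{\rm as}=\sum_\alpha h_\alpha$ on the tensor product of $N$ single-meson spaces. A *beam state* is

$$
\psi=g(K_1,\dots,K_N)\prod_\alpha u_{n_\alpha}(a_\alpha;K_\alpha). \tag{4}
$$

We put $n=\max_\alpha n_\alpha$ and define $R$ and $q$ with this $n$. The normalized amplitude $g$ is supported in $|K_\alpha-2k_\alpha|\le C_0q$. Its derivatives of each order $j\ge1$ obey $\|\partial^jg\|\le C_jw^j$, for some $w\ge R$. Thus the packets lie within a distance of order $w$ of the origin at $t=0$.

## IV. Collision dynamics

### A. The S-matrix

Charges cannot pass each other, but they exchange momenta. If we follow the momenta, the mesons appear as intervals $(x_{2\alpha-1},x_{2\alpha})$ that move through one another. Where two intervals overlap, the flux is flipped twice and the vacuum is restored.

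Let $\Lambda(x)$ be the length of the set covered by an odd number of intervals. The string length saved by overlaps is

$$
U(x)=A(x)-\Lambda(x),\qquad A=\sum_\alpha a_\alpha .
$$

Let $\mathbf v$ assign the velocity $v_\alpha$ to both ends of meson $\alpha$. We define two phases,

$$
\Phi(x)=f\int_{-\infty}^{\infty}U(x+\mathbf vs)\,ds,\qquad
\Theta=4\sum_{\alpha<\beta}\theta\Big(\frac{K_\alpha}{2},\frac{K_\beta}{2}\Big), \tag{5}
$$

where

$$
e^{i\theta(p,p')}=\frac{d(p',p)}{d(p,p')},\qquad d(p,p')=1+e^{i(p+p')}+\gamma e^{ip}.
$$

The function $d$ does not vanish for $|p|,|p'|<\pi/2$. The phase $\Phi$ is the string tension times the saved worldsheet area. The phase $\Theta$ collects the Bethe phases of the constituent collisions.

Let $I_-$ restrict a free-meson state to configurations with the mesons in the order $1,\dots,N$ from left to right, and regard it as a state of Eq. (2). Let $I_+$ do the same for the reverse order.

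**Main result.** *Fix $N$, $\gamma$, the $k_\alpha$, the constants $C_j$, and $\delta>0$. There is a constant $C$ such that the following holds for all sufficiently small $f$ and every beam state with*

$$
\epsilon:=f^{1-\delta}nw\le1 .
$$

*Equation (2) has a solution $\Psi(t)$ that approaches $I_-e^{-iH_{\rm as}t}\psi$ in norm as $t\to-\infty$. For all $t\ge T:=f^{-\delta/2}w$,*

$$
\big\|\Psi(t)-I_+e^{-iH_{\rm as}t}\,\mathcal S\psi\big\|\le C\epsilon,\qquad \mathcal S=e^{i\Phi}e^{i\Theta}. \tag{6}
$$

The proof is in Appendices B–D. The bound is on the whole state, so it covers all outgoing channels at once. For $w=R$ the error is $O(f^{2/3-\delta}n^{5/3})$. It vanishes for levels up to $n\sim f^{-b}$ with any $b<2/5$.

For two mesons, $U$ is twice the overlap of the intervals. The time integral of the overlap is $a_1a_2/(v_1-v_2)$, so

$$
\boxed{\ \mathcal S=e^{4i\theta(K_1/2,K_2/2)}\exp\Big(\frac{2if\,a_1a_2}{v_1-v_2}\Big)\ } \tag{7}
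$$

The collision acts as a controlled phase between the two string lengths. Restoring units gives the form quoted in the abstract, up to corrections within the error.

### B. Collisions of low-lying mesons

Keep the levels fixed and take $w=R$. The natural coupling is

$$
\lambda=\frac{2f\xi_1\xi_2}{v_1-v_2}=\frac{(4f\cos k_1\cos k_2)^{1/3}}{\sin k_1-\sin k_2},
$$

with $\xi_\alpha$ evaluated at $K=2k_\alpha$. We use the standard Airy integrals [20]

$$
Z_{nn}=\tfrac23z_n,\qquad Z_{n'n}=-\frac{2}{(z_{n'}-z_n)^2}\ \ (n'\ne n),\qquad \langle\varphi_n|z^2|\varphi_n\rangle=\tfrac{8}{15}z_n^2,
$$

where $Z_{n'n}=\langle\varphi_{n'}|z|\varphi_n\rangle$. Equations (B2) and (B4) give $\langle u_{n'}|a|u_n\rangle=\xi Z_{n'n}+O(1)$ and $\langle u_n|a^2|u_n\rangle=\frac8{15}\xi^2z_n^2+O(\xi)$.

Expanding Eq. (7) yields the amplitude for $(n_1,n_2)\to(n_1',n_2')$:

$$
e^{i\Theta}\big[\delta_{n_1'n_1}\delta_{n_2'n_2}+i\lambda Z_{n_1'n_1}Z_{n_2'n_2}\big]+O(f^{2/3-\delta}). \tag{8}
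$$

The component of $\mathcal S\psi$ outside the incoming channel is that of $i\Phi e^{i\Theta}\psi$, up to $O(\lambda^2)$. Its squared norm is the variance of $\Phi$ in the internal state. Since $(8/15)^2-(4/9)^2=176/2025$, the total inelastic probability is

$$
P_{\rm inel}=\frac{176}{2025}\,z_{n_1}^2z_{n_2}^2\,\lambda^2+O(f^{1-\delta}). \tag{9}
$$

For two lowest-band mesons, the tabulated zeros $z_{1,2,3}=2.3381,\ 4.0879,\ 5.5206$ give:

| Outgoing levels | Probability$/\lambda^2$ | Share of inelastic events |
|---|---|---|
| $(1,2)$ or $(2,1)$ | 2.073 | 79.8% |
| $(1,3)$ or $(3,1)$ | 0.189 | 7.3% |
| $(2,2)$ | 0.182 | 7.0% |
| all inelastic | 2.597 | 100% |

These limiting shares depend on neither the momenta nor $\gamma$. They directly measure the dipole matrix elements of the confined pair.

Equation (9) shows that lowest-band mesons become transparent as $\chi\to0$, with $P_{\rm inel}\propto\chi^{2/3}$. They also scatter elastically at strong confinement. Indeed, $E_1\le f+\gamma$ and $E_n\ge nf-4$, so all inelastic channels are closed for $f>8+2\gamma$. The inelastic probability is therefore *nonmonotonic* in the string tension.

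Reference [3] observed only increasing stability with increasing $\chi$. There is no conflict, since barrier-launched states leave the lowest band as $\chi\to0$ (Sec. III B).

### C. Collisions of highly excited mesons

Equation (7) also holds when its exponent is not small. Take $w=R$ and $n_1,n_2\asymp f^{-1/4}$, with $\lambda z_{n_1}z_{n_2}\to\beta$. The error in Eq. (6) is then $O(f^{1/4-\delta})$.

By Eq. (B4) and the asymptotic form of ${\rm Ai}$ on the negative axis, the distribution of $y=a/(\xi z_n)$ converges weakly to the density $1/(2\sqrt{1-y})$ on $(0,1)$. This is the distribution of $1-s^2$ for $s$ uniform on $(0,1)$. The elastic probability therefore tends to

$$
P_{\rm el}(\beta)=\Big|\int_0^1\!\!\int_0^1e^{i\beta(1-s^2)(1-s'^2)}\,ds\,ds'\Big|^2. \tag{10}
$$

At small $\beta$ this equals $1-\frac{176}{2025}\beta^2+\dots$, matching Eq. (9). It tends to zero as $\beta\to\infty$ by the Riemann–Lebesgue lemma. One function of one variable thus describes the crossover from transparent to completely inelastic collisions.

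### D. Three-meson collisions

Let $O_{\alpha\beta}$ and $O_{123}$ be the lengths of the double and triple overlaps. For $N=3$ we have $U=2\sum_{\alpha<\beta}O_{\alpha\beta}-4O_{123}$, and hence

$$
\Phi=\sum_{\alpha<\beta}\frac{2fa_\alpha a_\beta}{v_\alpha-v_\beta}-4f\int O_{123}(x+\mathbf vs)\,ds. \tag{11}
$$

The last term vanishes when the three pair collisions are well separated. When the mesons meet in one region, it is of order $fR^2$, like the pair terms. Although the charges scatter integrably at $f=0$, meson scattering fails to factorize already at leading order in the confinement.

## V. Discussion and outlook

We have obtained the meson S-matrix of the cold-atom collider in closed form, including inelastic and many-meson processes. Equations (9)–(11) contain no fitted parameters, and Eq. (6) holds at finite times as well as asymptotically. They can serve as benchmarks in a regime where large mesons and many open channels make numerical treatments demanding.

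The result has definite limits:

- The heavy-mass limit is taken before $f\to0$.
- The relative velocities are fixed, so threshold collisions and the resonance problem of Ref. [16] are not covered.
- We have not evaluated the constant $C$. The parameters $m=1.5\kappa$ and $\chi=0.02\kappa$ of Ref. [3] give $f=0.48$, where we claim no quantitative accuracy. A test will need weaker confinement and longer coherence times.
- We have given a preparation protocol only for the lowest band.

The phase $\Phi$ involves only the string tension, lengths, and velocities. We conjecture that Eq. (7), with dressed parameters, holds at finite mass throughout the ordered phase below the pair-creation threshold. We have not proved this.

## Appendix A: Perturbation theory

Call a link *active* if a pair can be created on it. In the simulator, such a link holds a doublon. Gauss's law forbids adjacent active links, and a matter site is occupied exactly when neither neighboring link is active. At a fixed number of charges, the number of active links is fixed.

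Each creation or annihilation has amplitude $\kappa/2$ in magnitude and changes the energy by $\pm2m$, since $\chi/m\to0$. There are four second-order processes.

1. Creation followed by annihilation on the same link gives $-\tilde t$ per active link, which is a constant.
2. Annihilation followed by creation on the same link gives $+\tilde t$ for each adjacent pair of charges.
3. Creation and annihilation on nonadjacent links can occur in either order, and the two orders cancel.
4. On adjacent links, creation must come first. This moves one charge by two sites with amplitude $-\tilde t$.

Adding the string energy $\chi\sum_\alpha(2a_\alpha-1)$ and dropping constants gives Eq. (2) with $\gamma=1$. At $f=0$ this is a constrained XXZ chain of the type solved in Ref. [21].

## Appendix B: Low-lying meson spectrum

Let $K$ lie in a compact subset of $(-\pi,\pi)$. Assume $q^5/f=fnR\le f^\delta$, which follows from $\epsilon\le1$. Write $L=2-B-B^\dagger$, and let a superscript $0$ denote $\gamma=0$. We show that, in norm and with suitable signs of the eigenvectors,

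$$
E_n+2\tau=O(q^2),\quad 0\le E_n-E_n^0\le f,\quad |E_{n\pm1}-E_n|\ge cf/q, \tag{B1}
$$

$$
\langle u_n|L|u_n\rangle=O(q^2),\quad Lu_n^0=O(q^2),\quad a^ju_n=O(R^j),\quad \partial_K^ju_n=O(n^j), \tag{B2}
$$

$$
(\tau+\gamma B)u_n^0=(\tau+\gamma)u_n+O(q^2), \tag{B3}
$$

$$
u_n=\xi^{-1/2}\varphi_n(a/\xi)+O(q+q^5/f). \tag{B4}
$$

**Energies.** For $\gamma=0$ and $E=-f\nu$, the decaying solution is $J_{\nu+a}(2\xi^3)$ [11]. The boundary condition for level $n$ is $j_{\nu,n}=2\xi^3$, where $j_{\nu,n}$ is the $n$th positive zero of $J_\nu$. Qu and Wong [22] proved that, for all $\nu>0$ and $n\ge1$,

$$
0<j_{\nu,n}-\nu-z_n(\nu/2)^{1/3}<\tfrac{3}{20}z_n^2(2/\nu)^{1/3}.
$$

Since $z_n\asymp n^{2/3}$, this gives $E_n^0=-2\tau+f\xi z_n+O(q^4)$. The spacing $f\xi(z_{n+1}-z_n)\asymp f/q$ is much larger than both $q^4$ and $f$.

The contact term is nonnegative, so $E_n\ge E_n^0$. Restricting trial functions to $a\ge2$ gives $E_n\le E_n^0+f$ by the min–max principle. This proves Eq. (B1).

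**Moments.** The inequality $\tau L\le h+2\tau$ gives the first bound in Eq. (B2). For $a>CR$, the eigenvalue equation reads $u(a+1)+u(a-1)=(2+c_a)u(a)$ with $c_a\ge q^2$. The continued fraction for the decaying solution gives $0<u(a+1)/u(a)\le e^{-cq}$. As $1/q\le R$, we obtain $a^ju_n=O(R^j)$. The eigenvalue equation then gives $Lu_n^0=O(q^2)$.

**Derivatives.** Put $\tilde h=h/\tau+2=L+\mu W$, with $\mu=1/\tau$ and $W=fa+\gamma|1\rangle\langle1|$. Let $z$ lie on a circle around the $n$th eigenvalue with radius half the gap. From $0\le\mu W\le\tilde h$ and Eq. (B1),

$$
\|W^{1/2}(\tilde h-z)^{-1}W^{1/2}\|=O\big(q^2/(f/q)\big)=O(n).
$$

The resolvent series shows that the eigenprojection is analytic and bounded for complex changes of $\mu$ up to $c/n$. Cauchy's estimates complete Eq. (B2).

**Eigenvectors.** Using $[B+B^\dagger,B]=|1\rangle\langle1|$ and $[a,B]=B$, we find

$$
h(\tau+\gamma B)-(\tau+\gamma B)h^0=f\gamma B.
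$$

Moreover, $\|(B-1)u_n^0\|^2=\langle L\rangle=O(q^2)$. Thus $(\tau+\gamma B)u_n^0/(\tau+\gamma)$ has norm $1+O(q^2)$. It solves the eigenvalue equation of $h$ at energy $E_n^0+f\gamma/(\tau+\gamma)$ with residual $O(fq)$. Dividing by the gap proves Eq. (B3).

Finally, the sampled function $\xi^{-1/2}\varphi_n(a/\xi)$ vanishes at $a=0$ and has norm $1+O(q)$. By Taylor's formula and $\|\varphi_n''''\|=O(z_n^2)$, it solves the equation for $h^0$ with residual $O(q^4)$. It therefore differs from $u_n^0$ by $O(q+q^5/f)$. Together with Eq. (B3), this proves Eq. (B4).

## Appendix C: Propagation of beams

We call an operator *quasilocal* if its position-space kernel decays faster than any power of the distance, uniformly in $f$.

Smooth periodic functions of $K$ are quasilocal. So are smooth, compactly supported functions of $h$. This follows by Fourier transformation from $|\langle x|e^{ihs}|x'\rangle|\le e^{C|s|-|x-x'|}$, which holds because the potential is diagonal. Quasilocal operators preserve bounds on position moments.

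The velocity of a charge is $\hat v_i=-i(T_i-T_i^\dagger)$. For one meson, $T_1=e^{iK/2}B$ and $T_2=e^{iK/2}B^\dagger$. With $v=2\sin k$, it follows that

$$
\|(\hat v_i-v)\phi\|\le C\big(\|(K-2k)\phi\|+\langle\phi|L|\phi\rangle^{1/2}\big). \tag{C1}
$$

For beam states this is $O(q)$ at all times. At $t=0$, Eq. (B2) and $n\le R\le w$ also give $\|x_i^j\psi\|=O(w^j)$.

**Velocity bound.** *For each $\eta>0$ there is an $f$-independent neighborhood $\mathcal N$ of $(h,K)=(-4\cos k,2k)$ with the following property. Let $\phi$ have spectral support in $\mathcal N$ and satisfy $\|x_i^j\phi\|=O(w^j)$ for all $j\ge0$. Then, for $|t|\ge T$ and every $j$,*

$$
\big\|\mathbb 1\big(|x_i-vt|\ge\eta|t|\big)e^{-iht}\phi\big\|=O(|t|^{-j}), \tag{C2}
$$

*uniformly in $f$. The state may be entangled with other mesons.*

*Proof.* We use an exponential weight in the manner of Combes and Thomas [23]. Choose a smooth cutoff $\zeta=\zeta_1(h)\zeta_2(K)$, with $0\le\zeta\le1$, that equals one on $\mathcal N$. By Eq. (C1) and $\tau L\le h+2\tau$, a small enough support ensures $\|(\hat v_i-v)\zeta\|\le\eta/4$.

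Fix $t$ and $M>0$. Put $r=\eta|t|$ and $\sigma=M\ln r/r$. Take a smooth function $\rho$ with $0\le\rho\le1$, $|\rho'|\le1$, and bounded $\rho''$. Let it vanish on $[-\frac14,\frac14]$ and be at least $\frac12$ outside $(-1,1)$. Set

$$
\omega_s=\exp\big[\sigma r\,\rho\big((x_i-vs)/r\big)\big],\qquad y(s)=\omega_se^{-ihs}\phi .
$$

Expanding the conjugated hopping to second order gives

$$
\partial_sy=-ihy+\sigma\rho'\,(\hat v_i-v)y+O(\sigma^2\|y\|).
$$

Since $\zeta e^{-ihs}\phi=e^{-ihs}\phi$, we have $(1-\zeta)y=(\omega_s\zeta\omega_s^{-1}-\zeta)y$. The ratio of the weights at $x$ and $x'$ is $1+O(\sigma|x-x'|)$ when $|x-x'|\le1/\sigma$, and it never exceeds $r^M$. Quasilocality and the Schur test then give $\|(1-\zeta)y\|=O(\sigma)\|y\|$. Hence

$$
\|y(t)\|\le e^{(\sigma\eta/4+C\sigma^2)|t|}\|y(0)\|\le Cr^{M/4}\|y(0)\|.
$$

Because $w\le1/f$, we have $|t|\ge w^{1+\delta/2}$. The moment bounds therefore give $\|y(0)\|=O(1)$. On the region in Eq. (C2), $\omega_t\ge r^{M/2}$. The norm there is thus $O(r^{-M/4})$, and $M$ is arbitrary. ∎

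We take $\eta$ to be a quarter of the smallest velocity difference. Suppose $\phi$ satisfies the hypotheses for every meson. For $\pm t\ge T$, the mesons are then in the order prescribed by $I_\pm$, with gaps of at least $2\eta|t|$, up to an error $O(|t|^{-j})$.

The operator $HI_\pm-I_\pm H_{\rm as}$ is bounded uniformly in $f$ and annihilates such separated configurations. Cook's argument [24] shows that the limits

$$
\Omega_\pm\phi=\lim_{t\to\pm\infty}e^{iHt}I_\pm e^{-iH_{\rm as}t}\phi
$$

exist and obey

$$
e^{-iHt}\Omega_\pm\phi=I_\pm e^{-iH_{\rm as}t}\phi+O(f^\infty),\qquad \pm t\ge T. \tag{C3}
$$

Here $O(f^\infty)$ means smaller than any power of $f$. In particular, $\Psi(t)=e^{-iHt}\Omega_-\psi$ exists.

## Appendix D: Derivation of the S-matrix

### 1. Removing the contact interaction

Define $H_*=H_{\rm as}^0-fU$ on the free-meson space. Given a state $F$, extend it by zero to $\mathbb Z^{2N}$ and sum over all coordinate permutations with signs. Call the result $F^{\rm a}$.

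The function $\Lambda$ is the alternating sum of the sorted coordinates, so it is symmetric and Lipschitz. With unrestricted shifts $T_i$,

$$
(H_*F)^{\rm a}=\Big[-\sum_i(T_i+T_i^{-1})+f\Lambda\Big]F^{\rm a}.
$$

Following Gaudin [18], put

$$
Q_{ij}=1+T_iT_j+\gamma T_i,\qquad Q=\prod_{i<j}Q_{ij}.
$$

Let $JF$ be the restriction of $QF^{\rm a}$ to ordered configurations. The map $J$ is bounded.

The operator $Q_{i+1,i}Q$ is symmetric under $i\leftrightarrow i+1$, so $Q_{i+1,i}QF^{\rm a}$ vanishes at $x_i=x_{i+1}$. This is precisely the statement that the two forbidden hops of an adjacent pair equal its contact term in Eq. (2). Therefore

$$
(HJ-JH_*)F=f[\Lambda,Q]F^{\rm a}
$$

on ordered configurations. The commutator is bounded because $Q$ has finite range. Duhamel's formula gives

$$
\|e^{-iHt}J-Je^{-iH_*t}\|\le Cf|t|. \tag{D1}
$$

### 2. Separated mesons

On widely separated configurations, in the incoming or outgoing order, $J=I_\mp Q_\mp$ respectively. The finite-range operators $Q_\pm$ act on functions extended oddly in each $a_\alpha$. No extra sign appears, because exchanging two mesons is an even permutation.

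Both $Q_\pm$ contain, for each meson, the factor

$$
Q_{2\alpha-1,2\alpha}=e^{iK_\alpha/2}(\tau_\alpha+\gamma B_\alpha).
$$

For each $\alpha<\beta$ they also contain four cross factors, with $i$ in meson $\alpha$ and $j$ in meson $\beta$. These are $Q_{ij}$ for $Q_-$ and $Q_{ji}$ for $Q_+$.

The product of the cross factors is symmetric in the two ends of each meson. It is therefore a polynomial in

$$
T_{2\alpha-1}T_{2\alpha}=e^{iK_\alpha},\qquad T_{2\alpha-1}+T_{2\alpha}=e^{iK_\alpha/2}(2-L_\alpha).
$$

By Eq. (B2), setting $L_\alpha=0$ on a $\gamma=0$ beam costs $O(q^2)$. Define

$$
m_-=\prod_\alpha e^{iK_\alpha/2}(\tau_\alpha+\gamma)\prod_{\alpha<\beta}d(K_\alpha/2,K_\beta/2)^4,\qquad m_+=e^{i\Theta}m_- .
$$

These functions are smooth and nonzero near the beam momenta.

Let $F(t)$ be the $\gamma=0$ beam with amplitude $g/m_-$, evolved under $H^0_{\rm as}$. Write $\psi(t)=e^{-iH_{\rm as}t}\psi$. Equations (B1) and (B3) give, for $|t|\le T$,

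$$
Q_-F(t)=\psi(t)+O(q^2+fT),\qquad Q_+F(t)=e^{i\Theta}\psi(t)+O(q^2+fT). \tag{D2}
$$

Both error terms are $O(\epsilon)$.

### 3. The string phase

Set

$$
G(x)=f\int_{-\infty}^0U(x+\mathbf vs)\,ds .
$$

Then $\mathbf v\cdot\nabla G=fU$ and $\mathbf v\cdot\nabla\Phi=0$. On separated incoming configurations $G=0$, and on separated outgoing ones $G=\Phi$.

The derivative $\partial_iU$ is zero or $\pm2$, and it is nonzero only when $x_i$ lies inside another meson. Along a trajectory this lasts for a time $O(A)$. The derivative changes at a bounded number of crossing times, each linear in $x$. Hence, for $\Gamma=G$ or $\Phi$, we have $|\nabla\Gamma|\le CfA$, and $\nabla\Gamma$ has Lipschitz constant $O(f)$.

Expanding the conjugated hopping gives

$$
e^{-i\Gamma}H_{\rm as}e^{i\Gamma}-H_{\rm as}=\sum_i(\partial_i\Gamma)\hat v_i+O(f+f^2A^2).
$$

On a beam state the remainder is $O(f+f^2R^2)=O(fn)$.

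Next replace $\hat v_i$ by the corresponding component of $\mathbf v$. On $A\le f^{-\delta/2}R$, Eq. (C1) bounds the cost by $O(f^{1-\delta/2}Rq)=O(f^{1-\delta/2}n)$. The region of larger $A$ contributes $O(f^\infty)$ by Eq. (B2).

For $\Gamma=G$, the remaining term $fU$ cancels the overlap term in $H_*$. For $\Gamma=\Phi$, the remaining term is zero. Integrating the errors over a time of at most $2T$ gives

$$
e^{-2iH_*T}e^{iG}F(-T)=e^{iG}F(T)+O(\epsilon), \tag{D3}
$$

$$
e^{-iH_{\rm as}T}e^{i\Phi}e^{i\Theta}\psi=e^{i\Phi}e^{i\Theta}\psi(T)+O(\epsilon). \tag{D4}
$$

We also have $|\Phi(x)-\Phi(x')|\le CfA(x')|x-x'|^2$ for distinct lattice points. For any quasilocal $X$ and any beam state $\phi$, the Schur test then gives

$$
\|[X,e^{i\Phi}]\phi\|\le Cf\|A\phi\|=O(q^2). \tag{D5}
$$

### 4. The outgoing state

Equations (C2), (C3), and (D2) give $\Psi(-T)=Je^{iG}F(-T)+O(\epsilon)$. Up to errors $O(\epsilon)$ at each step,

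$$
\begin{aligned}
\Psi(T)&\simeq Je^{iG}F(T) &&\text{by (D1), (D3)}\\
&\simeq I_+Q_+e^{i\Phi}F(T) &&\text{by (C2)}\\
&\simeq I_+e^{i\Phi}e^{i\Theta}\psi(T) &&\text{by (D5), (D2)}\\
&\simeq I_+e^{-iH_{\rm as}T}\mathcal S\psi &&\text{by (D4).}
\end{aligned}
$$

It remains to extend this to later times. Let $\zeta'$ be a product of smooth cutoffs, one per meson. Each is supported in the corresponding $\mathcal N$ and equals one on a smaller, $f$-independent neighborhood. For small $f$ we have $\zeta'e^{i\Theta}\psi=e^{i\Theta}\psi$. Equation (D5) then gives

$$
\psi_{\rm out}:=\zeta'\mathcal S\psi=\mathcal S\psi+O(q^2).
$$

The factor $e^{i\Phi}$ is diagonal in position and $\zeta'$ is quasilocal, so $\psi_{\rm out}$ satisfies the hypotheses of the velocity bound. Equation (C3) at $t=T$ yields

$$
\Omega_-\psi=\Omega_+\psi_{\rm out}+O(\epsilon). \tag{D6}
$$

Applying Eq. (C3) at any $t\ge T$ proves Eq. (6). ∎

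### 5. Independence of beam phases

Let $N=2$. The Hellmann–Feynman formula and Eq. (B2) give $\partial_KE_{n_\alpha}=v_\alpha+O(q)$. Since $v_1\ne v_2$, the total energy and momentum determine $(K_1,K_2)$ on the support of $g$. Any phase multiplying $g$ can therefore be written as a unimodular function $Y(H_{\rm as},K_1+K_2)$.

The wave operators intertwine energy and total momentum. Equation (D6) thus implies $\Omega_-Y\psi=\Omega_+Y\psi_{\rm out}+O(\epsilon)$. The operator $Y$ is unitary and commutes with the projections onto meson levels. The late-time channel probabilities, and their error bounds, are therefore unchanged.
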